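# Torsion zero-cycles with modulus come from a curve: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binda, Cao, Kai and Sugiyama proved that every prime-to-$p$ torsion class in the Chow group of zero-cycles with modulus comes from a torsion class on a single smooth curve. We give a short proof, in all dimensions at once, based on Bertini's theorem and the divisibility of Jacobians. The idea is to divide a given rational equivalence by $n$ along its own parameter curve. We also derive the other two theorems of their paper from the binomial formula.

## 1. Introduction

Let $\bar X$ be a proper scheme over a field $k$, let $D$ be an effective Cartier divisor on it, and put $X=\bar X\setminus|D|$. For an effective divisor $\mathfrak m$ on a normal proper integral curve $\Gamma$, let $G(\Gamma,\mathfrak m)\subset k(\Gamma)^\times$ be the group of functions congruent to $1$ modulo $\mathfrak m$. The Kerz–Saito group $\mathrm{CH}_0(\bar X|D)$ is the quotient of $Z_0(X)$ by the cycles

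$$\varphi_*\operatorname{div}f,\qquad \varphi\colon\Gamma\to\bar X,\quad \varphi(\Gamma)\not\subset D,\quad f\in G(\Gamma,\varphi^*D).\tag{1}$$

Constant maps $\varphi$ contribute zero, so we allow them. For a curve $C\subset\bar X$ not contained in $D$, we write $D_C$ for the restriction of $D$.

Our main purpose is to prove the torsion theorem [BCKS, Theorem 1.2], in the following form.

**Theorem A.** *Let $k$ be algebraically closed and let $n\ge1$ be invertible in $k$. Let $\bar X$ be an integral projective variety of positive dimension, regular in codimension one, and suppose that $X$ is smooth. Let $\alpha\in \mathrm{CH}_0(\bar X|D)$ satisfy $n\alpha=0$. Then there are a smooth connected projective curve $C\subset\bar X$, not contained in $D$, and a class*

$$\beta\in \mathrm{CH}_0(C|D_C)[n]\;\cong\;\mathrm{CH}_0(C|(D_C)_{\rm red})[n]$$

*whose push-forward is $\alpha$.*

The displayed isomorphism is also how the push-forward from the reduced modulus is defined in [BCKS]. Their statement asks only for a curve mapping to $\bar X$ and a class of some order prime to the characteristic. Here $C$ is a complete intersection in $\bar X$, and $\beta$ is killed by the same $n$.

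### Earlier proofs

The subject begins with the theorems of Roitman [R] and Bloch [Bl]. The proof in [BCKS, §§2.4–2.5] follows Levine [L] and has five parts.

1. It proves a rigidity statement, after Levine–Weibel [LW], and the invariance of prime-to-$p$ torsion under field extension.
2. It reduces to surfaces by blowing up and finding a surface that contains all the curves of a relation.
3. It defines division by $n$ modulo the torsion coming from curves. Independence of choices is proved with a pencil having reducible semistable fibres and Raynaud's representability theorem for Picard functors.
4. It shows that this operation is compatible with blow-ups and with rational equivalence.
5. It uses a second degeneration to merge torsion classes from several curves onto one curve.

Binda [Bi] applies the same method to affine varieties. For smooth $\bar X$, Binda–Krishna [BK] and Krishna [K] go further and compute the torsion. They use cycles on the singular double of $\bar X$ along $D$, together with Albanese varieties or with $K$-theory and étale cohomology. The torsion of Suslin homology is computed in [SS] and [G] by cohomological methods. I know of no proof of the torsion theorem in the generality above other than that of [BCKS].

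### What is new

The contribution is the proof. Of the five parts above it keeps only rigidity, which is reproved in a few lines. It uses no reduction to surfaces, blow-ups, singular fibres or relative Picard schemes.

A relation $nz\sim0$ is a one-parameter family of cycles $R(b)$ of constant class, with $R(b_0)-R(b_1)=nz$. We choose $C$ through the points of the two end cycles only. We then divide $R(b)$ by $n$, up to a constant and algebraically in $b$, using smooth deformations of $C$. By rigidity the quotient $W(b)$ also has constant class. The required torsion class on $C$ is

$$\beta=z-W(b_0)+W(b_1).$$

Division in a family of Jacobians followed by rigidity already occurs in [L] and [BCKS], and a related division occurs in [SV]. The new point is to perform it over the parameter curve of the relation itself. No independence of choices then has to be proved, and only one curve $C$ appears.

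Sections 2–4 prove Theorem A. Section 5 proves Theorems 1.1 and 1.3 of [BCKS]. No result of [BCKS] is assumed.

## 2. Standard facts and notation

Until Section 5 we keep the hypotheses of Theorem A and put $A=\mathrm{CH}_0(\bar X|D)$. All curves are connected.

**Jacobians.** For a smooth projective curve $C$, the group $\mathrm{CH}_0(C|\mathfrak m)$ is the group of divisors prime to $\mathfrak m$, modulo $\operatorname{div}G(C,\mathfrak m)$. Its degree-zero part $J(C,\mathfrak m)$ lies in the exact sequence [S, Ch. V]

$$k^\times\to\mathcal O_{\mathfrak m}^\times\to J(C,\mathfrak m)\to\operatorname{Pic}^0(C)\to0,$$

where $\mathcal O_{\mathfrak m}$ is the ring of the finite scheme $\mathfrak m$. Over any algebraically closed field, $\operatorname{Pic}^0(C)$ is divisible. The group $\mathcal O_{\mathfrak m}^\times$ is the product of copies of $k^\times$ with the uniquely $n$-divisible group $1+\operatorname{nil}(\mathcal O_{\mathfrak m})$. Hence $J(C,\mathfrak m)$ is $n$-divisible.

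The surjection $J(C,\mathfrak m)\to J(C,\mathfrak m_{\rm red})$ has kernel $1+\operatorname{nil}(\mathcal O_{\mathfrak m})$. It is therefore bijective on $n$-torsion, which gives the isomorphism in Theorem A.

**Good curves.** Embed $\bar X$ in $\mathbb P^N$ and put $d=\dim\bar X$. A *good curve* is a scheme-theoretic intersection

$$C=\bar X\cap\{F_1=\dots=F_{d-1}=0\}$$

that is a smooth connected curve, avoids the singular loci of $\bar X$ and $D_{\rm red}$, and is transversal to $D_{\rm red}$.

Every finite set $S\subset X(k)$ lies on a good curve. Indeed, the forms of a large degree vanishing on $S$ generate the ideal of each point of $S$ and define an immersion of $\mathbb P^N\setminus S$. Take $d-1$ general such forms. They cut $X$ transversally at $S$. Away from $S$, the smoothness and irreducibility theorems of Bertini apply [J, Ch. I, §6]. The two singular loci are avoided because they have dimension at most $d-2$.

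**Families of cycles.** Let $B$ be a smooth curve, not necessarily complete. A *family* over $B$ is a function $B(k)\to Z_0(X)$ that is an integer combination of functions

$$b\longmapsto u_*\pi^*[b],$$

where $V$ is a smooth curve, $\pi\colon V\to B$ is finite and $u\colon V\to X$ is a morphism. These are the usual finite correspondences, evaluated at points. We need three elementary properties.

* **(a)** Let $Y\to B$ be smooth of relative dimension one. Let $E$ be a divisor on $Y$ whose support is finite over $B$, and let $u\colon|E|\to X$ be a morphism. Then $b\mapsto u_*(E|_{Y_b})$ is a family. To see this, normalize the components of $E$.
* **(b)** A family pulls back to a family along any nonconstant map $B'\to B$ of smooth curves. To see this, apply (a) to the divisor $V\times_BB'$ in $V\times B'$.
* **(c)** If $k(B')$ contains the normal closures of the extensions $k(V)/k(B)$, the pulled-back family has the form $\sum_i m_i[x_i(b)]$ for morphisms $x_i\colon B'\to X$. Indeed, each reduced component of $V\times_BB'$ is then finite and birational over $B'$, so it is a graph.

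Our base curves will carry two marked points $b_0,b_1$. To *refine* $B$ is to replace it by a smooth curve $B'$ with a nonconstant map to $B$ and marked points above $b_0,b_1$, pulling back all data. Thus we may shrink $B$ around its marked points, and we may replace $k(B)$ by any finite extension.

## 3. Two lemmas

The first lemma is the classical rigidity argument; compare [LW, Proposition 4.1].

**Lemma 1 (rigidity).** *Let $W$ be a family over $B$. If the class of $nW(b)$ in $A$ is independent of $b$, then so is the class of $W(b)$.*

*Proof.* Extend each pair $(\pi,u)$ occurring in $W$ to the smooth completions, obtaining $\pi\colon\bar V\to\bar B$ and $u\colon\bar V\to\bar X$. Since $\pi^{-1}(B)=V$, the divisor $u^*D$ lies over $\bar B\setminus B$. Choose an effective divisor $\mathfrak m$ with support $\bar B\setminus B$ such that $\pi^*\mathfrak m\ge u^*D$ for every pair.

For $f\in G(\bar B,\mathfrak m)$, the cycle $u_*\pi^*\operatorname{div}f=u_*\operatorname{div}(f\circ\pi)$ is a relation (1). So $W$ induces a homomorphism $J(\bar B,\mathfrak m)\to A$ sending $[b]-[b']$ to $W(b)-W(b')$. Its image is $n$-divisible and killed by $n$, hence zero. ∎

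The second lemma divides a moving point by $n$.

**Lemma 2 (division).** *Let $C$ be a good curve and $o$ a point of $C\cap X$. Let $x\colon B\to X$ send both marked points into $C\setminus\{o\}$. After refining $B$, there is a family $W$ such that*

$$nW(b)=[x(b)]-[o]\quad\text{in }A\text{ for all }b.$$

*Moreover, at each marked point the cycle $W(b)$ is supported on $C$, and this equality holds in $\mathrm{CH}_0(C|D_C)$.*

*Proof.* **Step 1: deform $C$ so that it follows $x(b)$.** Let $F_j$ be the equations of $C$, of degrees $e_j$. Choose a linear form $\ell$ that vanishes at $o$ but not at $x(b_0)$ or $x(b_1)$. Shrink $B$ so that $\ell(x(b))\ne0$ everywhere, and put $t_j=(F_j/\ell^{e_j})\circ x$. Define

$$Y=\{(y,b)\in\bar X\times B:\ F_j(y)=t_j(b)\,\ell(y)^{e_j}\text{ for all }j\},\qquad \Delta=Y\cap(D\times B).$$

The $t_j$ vanish at the marked points, so both marked fibres of $Y$ equal $C$. By the Jacobian criterion, $Y\to B$ is smooth along these fibres, and $Y\cap(D_{\rm red}\times B)\to B$ is étale along them. By properness we may shrink $B$ so that both statements hold everywhere.

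Then $\Delta_{\rm red}$ is finite étale over $B$, and $Y\to B$ is a smooth projective family of curves. Its geometric fibres are connected, since one of them is.

Both $x$ and the constant map $o$ give sections of $Y\to B$. Let $Z$ be the first section minus the second. This divisor is disjoint from $\Delta$ and has degree zero on the fibres.

**Step 2: divide without modulus.** The Jacobian of the geometric generic fibre is divisible. So after refining $B$ there are a divisor $E$ on $Y$ and a function $f\in k(Y)^\times$ with

$$Z=nE+\operatorname{div}f.\tag{2}$$

At first this holds only up to a combination of fibres. That combination becomes principal on shrinking $B$, and we absorb it into $f$.

Let $Q$ consist of the points of $\Delta$ in the marked fibres, together with one point outside $|Z|$ in each marked fibre. Let $\Lambda$ be the semilocal ring of $Y$ at this finite set. Since $\operatorname{Pic}\Lambda=0$, we may change $E$ by a principal divisor, adjusting $f$, so that $E$ avoids $Q$. Then $f\in\Lambda^\times$ by (2).

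**Step 3: restore the modulus.** Refine $B$ so that $\Delta_{\rm red}$ is a disjoint union of sections and the restriction of $f$ to each section is an $n$-th power in $k(B)$. We keep the names $Q$ and $\Lambda$ for the corresponding objects at the new marked fibres.

Let $I\subset\Lambda$ be the ideal of $\Delta$. The $n$-th roots just obtained are units at the marked points, so $f$ is the $n$-th power of a unit modulo $\sqrt I$. Since $n$ is invertible, this root lifts through nilpotents to $(\Lambda/I)^\times$. Since $\Lambda$ is semilocal, it lifts further to some $g\in\Lambda^\times$. Replace

$$(E,f)\quad\text{by}\quad(E+\operatorname{div}g,\ f/g^n).$$

Equation (2) still holds, $E$ still avoids $Q$, and now $f\equiv1\pmod I$.

Shrink $B$ so that $|E|$ contains no fibre, $|E|$ misses $\Delta$, and $f$ is regular along $\Delta$ with $f|_\Delta=1$. This is possible because these conditions hold over the marked points and $\Delta$ is finite over $B$. Restricting (2) to any fibre gives

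$$[x(b)]-[o]=nE|_{Y_b}+\operatorname{div}(f|_{Y_b}),\qquad f|_{Y_b}\in G(Y_b,D_{Y_b}).$$

By (a), $W(b)=E|_{Y_b}$ is a family. It has both required properties, since the marked fibres are $C$. ∎

## 4. Proof of Theorem A

Represent $\alpha$ by a cycle $z$, and write

$$nz=\sum_j\varphi_{j*}\operatorname{div}f_j$$

as in (1), with each $f_j$ nonconstant. Regard $f_j$ as a finite map $\Gamma_j\to\mathbb P^1$. It equals $1$ on $\varphi_j^{-1}(D)$, so

$$R(\lambda)=\sum_j\varphi_{j*}f_j^*[\lambda]$$

is a family over $B=\mathbb P^1\setminus\{1\}$. Mark the points $b_0=0$ and $b_1=\infty$. Then

$$R(b_0)-R(b_1)=nz\quad\text{as cycles.}\tag{3}$$

The class of $R(\lambda)$ in $A$ is constant. Indeed, for $\lambda\neq1,\infty$, the function $(f_j-\lambda)/(1-\lambda)$ lies in $G(\Gamma_j,\varphi_j^*D)$ and has divisor $f_j^*[\lambda]-f_j^*[\infty]$.

By (c), we may refine $B$ so that $R(b)=\sum_i m_i[x_i(b)]$ for morphisms $x_i\colon B\to X$. Choose a good curve $C$ through the finitely many points $x_i(b_0)$ and $x_i(b_1)$. By (3), it contains the support of $z$. Choose $o\in C\cap X$ distinct from all these points.

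Apply Lemma 2 to each $x_i$ in turn. By (b), its conclusions survive later refinements, so we obtain families $W_i$ over a common base. Put $W=\sum_i m_iW_i$. Then

$$nW(b)=R(b)-\Big(\sum_i m_i\Big)[o].\tag{4}$$

This holds in $A$ for every $b$, and in $\mathrm{CH}_0(C|D_C)$ for $b=b_0,b_1$.

The right side of (4) is constant in $A$, so Lemma 1 gives $W(b_0)=W(b_1)$ in $A$. Hence the class

$$\beta=z-W(b_0)+W(b_1)\in\mathrm{CH}_0(C|D_C)$$

pushes forward to $\alpha$. Finally, (3) and (4) give

$$n\beta=nz-R(b_0)+R(b_1)=0\quad\text{in }\mathrm{CH}_0(C|D_C).\qquad∎$$

## 5. The other two theorems

Now let $k$ be any field. Both remaining theorems follow from the binomial formula. Fix $m\ge1$ and a variable $s$.

If $\operatorname{char}k=p>0$ and $q\ge m$ is a power of $p$, then

$$(1-s)^q\equiv1\pmod{s^m}.\tag{5}$$

If $\operatorname{char}k=0$ and $n\ge1$, the polynomial $g(s)=\sum_{i<m}\binom{1/n}{i}(-s)^i$ satisfies $g(0)=1$ and

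$$(1-s)/g(s)^n\equiv1\pmod{s^m}.\tag{6}$$

### Comparison with Suslin homology

The group $H_0^{\rm Sing}(X)$ is the quotient of $Z_0(X)$ by the boundaries $W(0)-W(\infty)$ of finite correspondences $W$ from $\mathbb P^1\setminus\{1\}$ to $X$.

**Theorem B** ([BCKS, Theorem 1.1]). *Let $\bar X$ be any proper $k$-scheme and $D$ an effective Cartier divisor. The kernel $U$ of $\mathrm{CH}_0(\bar X|D)\to H_0^{\rm Sing}(X)$ is divisible if $\operatorname{char}k=0$. It is $p$-primary torsion if $\operatorname{char}k=p>0$.*

The argument is that of [BCKS], with (6) replacing their logarithm and exact sequences.

*Proof.* Normalizing and completing an integral correspondence gives a curve $\Gamma$, a map $\varphi\colon\Gamma\to\bar X$, and a nonconstant function $f$ that takes the value $1$ at each point of $\varphi^{-1}(D)$. The boundary is $\varphi_*\operatorname{div}f$. Conversely, for any such pair, pushing $f^{-1}(\mathbb P^1\setminus\{1\})$ forward by $(f,\varphi)$ gives a correspondence with this boundary. So the map in the theorem is defined, and $U$ is generated by the classes

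$$\gamma=\varphi_*\operatorname{div}f,\qquad f\in G(\Gamma,(\varphi^*D)_{\rm red})\text{ nonconstant}.$$

Put $s=1-f$ and choose $m$ with $s^m\equiv0$ modulo $\varphi^*D$. In characteristic $p$, (5) gives $q\gamma=0$. In characteristic $0$, (6) gives $\gamma=n\,\varphi_*\operatorname{div}g(s)$. The class $\varphi_*\operatorname{div}g(s)$ lies in $U$ because $g(0)=1$. ∎

### Reciprocity presheaves

A presheaf with transfers $\mathcal F$ has *reciprocity* [KSY, §2] if the following holds. Let $M$ be smooth and quasi-affine, let $\bar M$ be an integral proper compactification, and let $a\in\mathcal F(M)$. Then some closed subscheme $\Sigma\subset\bar M$ with support $\bar M\setminus M$ is a *modulus* for $a$. This means that

$$(\varphi_*\operatorname{div}h)^*a=0\quad\text{in }\mathcal F(T)$$

whenever:

* $T$ is smooth and $\varphi\colon\Gamma\to\bar M\times T$ is finite;
* $\Gamma$ is normal, integral, generically a curve over $T$, and not mapped into $\Sigma$;
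* $h$ is a rational function congruent to $1$ along the inverse image of $\Sigma$.

**Theorem C** ([BCKS, Theorem 1.3]). *Let $\mathcal F$ be a reciprocity presheaf that is separated for the Zariski topology. Suppose that $\operatorname{char}k=0$ and $\mathcal F$ is torsion, or that $\operatorname{char}k=p>0$ and $\mathcal F$ has no $p$-torsion. Then $\mathcal F$ is homotopy invariant.*

The proof in [BCKS] uses the injectivity theorem and the reduced-modulus criterion of [KSY]. Koizumi and Miyazaki [KM], following an idea of [M], deduce the theorem from an action of the big Witt ring, which they obtain from a motivic presentation of that ring. The computation below is in the same spirit, but uses only the definition.

*Proof.* It suffices to prove $i_1^*a=i_0^*a$ for every smooth $T$ and every $a\in\mathcal F(T\times\mathbb A^1)$. Indeed, applying this to the pull-back of $a$ along $(y,t,t')\mapsto(y,tt')$ shows that $a$ comes from $T$. By separatedness we may assume that $T$ is affine and connected.

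Choose an integral proper compactification $\bar T$ and a modulus $\Sigma\subset\bar T\times\mathbb P^1$ for $a$. Apply the definition to the closed immersion

$$T\times\mathbb P^1\longrightarrow(\bar T\times\mathbb P^1)\times T,\qquad (y,t)\mapsto((y,t),y).$$

The inverse image of $\Sigma$ is supported on $T\times\{\infty\}$. It is therefore contained in $\{s^m=0\}$ for some $m$, where $s=1/t$. Hence the homomorphism

$$\rho\colon G(\mathbb P^1,[\infty])\to\mathcal F(T),\qquad h\mapsto(\mathrm{id}_T\times\operatorname{div}h)^*a,$$

kills every $h\equiv1\pmod{s^m}$. Since $\operatorname{div}(1-s)=[1]-[0]$, we have

$$\rho(1-s)=i_1^*a-i_0^*a.$$

In characteristic $p$, (5) gives $q\rho(1-s)=0$, so $\rho(1-s)=0$. In characteristic $0$, choose $n\ge1$ with $na=0$. Then (6) gives $\rho(1-s)=n\rho(g)=0$. ∎
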